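# A short proof of adaptive density estimation with Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maugis-Rabusseau and Michel proved that a penalized maximum likelihood estimator over finite Gaussian mixtures is minimax adaptive, up to a logarithm, for densities whose logarithm is locally $\beta$-Hölder. We give a short, self-contained proof. The approximating mixture is explicit: its means form a regular grid, and each weight is a fixed linear combination of finitely many values of the density. The upper bound needs neither the moment condition nor the monotonicity condition of the original theorem. The oracle inequality and the minimax lower bound are also proved in full.

## 1. Introduction

Model-based clustering fits a finite mixture to the data and reads the clusters off its components, so its quality depends on that of a density estimator. For Gaussian mixtures, Maugis and Michel (2011) choose the number of components by penalized likelihood. Maugis-Rabusseau and Michel (2013), hereafter MRM, showed that the resulting estimator adapts to unknown smoothness. This paper gives a simpler proof. Theorems 1–4 below correspond to Theorems 1–4 in the arXiv version of MRM.

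Let $X_1,\dots,X_n$ be independent with density $s$ on $\mathbb R$. Put $\psi(x)=\pi^{-1/2}e^{-x^2}$ and $\psi_\sigma(x)=\sigma^{-1}\psi(x/\sigma)$. For $m\in\mathcal M_n=\{2,\dots,n\}$, consider the model
$$
\mathcal S_m=\Big\{\sum_{i=1}^m p_i\psi_{\sigma_i}(\cdot-\mu_i):\ |\mu_i|\le\bar\mu,\ \ \underline\lambda\le\sigma_i^2\le\bar\lambda,\ \ p_i\ge0,\ \ \sum_i p_i=1\Big\},
$$
whose bounds may depend on $m$. Let $\hat s_m$ minimize $\gamma_n(t)=-n^{-1}\sum_i\ln t(X_i)$ over $\mathcal S_m$, and let $\hat m$ minimize $\gamma_n(\hat s_m)+\operatorname{pen}(m)$ over $\mathcal M_n$. The minimizers exist by compactness and are chosen measurably. Write $d_H^2(s,t)=\frac12\|\sqrt s-\sqrt t\|_2^2$, $\mathrm{KL}(s,t)=\int s\ln(s/t)$, and
$$
\operatorname{pen}_0(m)=\frac{2m}{n}\Big\{19+3\ln\frac nm+\ln B_m\Big\},\qquad B_m=\Big(1\vee\frac{\bar\mu}{\sqrt{\underline\lambda}}\Big)\frac{\bar\lambda}{\underline\lambda}.
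$$

**Theorem 1.** *If $\operatorname{pen}\ge\operatorname{pen}_0$, then*
$$
\mathbb E\,d_H^2(s,\hat s_{\hat m})\le\min_{m\in\mathcal M_n}\Big\{\inf_{t\in\mathcal S_m}\mathrm{KL}(s,t)+\operatorname{pen}(m)\Big\}.
$$

Up to constants, this is the univariate oracle inequality of Maugis and Michel (2011), who deduce it from a general model selection theorem of Massart (2007). Appendix A proves it directly, by rounding the parameters.

An estimator is minimax adaptive over a family of classes if it attains the minimax rate on each class without knowing which one contains $s$. By Theorem 1, the main task is to approximate a $\beta$-smooth density $f$, to order $\sigma^{2\beta}$ in Kullback–Leibler divergence, by a mixture of roughly $1/\sigma$ Gaussians of scale $\sigma$.

MRM do this by making the construction of Kruijer et al. (2010) uniform in $f$. The density is corrected by iterated convolutions and then modified to restore positivity, at a cost that is estimated on several exceptional sets. The mixing density is then truncated and discretized by the moment matching of Ghosal and van der Vaart (2001). The simplest version of this argument that we know is due to Shen et al. (2013), who build on de Jonge and van Zanten (2010) and treat wider, multivariate classes. They replace the iterated convolutions by a differential operator. They still need the positivity repair, the truncation and the moment matching. Their passage from Hellinger distance to Kullback–Leibler divergence also costs a squared logarithm, which the rate of MRM does not allow.

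We use Gaussian quasi-interpolation instead. Combining shifted Gaussians to raise the order of approximation, and bounding the grid error by Poisson summation, are classical devices (Maz'ya and Schmidt, 2007; see also Hangelbroek and Ron, 2010). Naulet and Rousseau (2016) use a grid with the same order of mesh as ours for regression, where signed weights are allowed. Zickert and Yarman (2019) use the second-order scheme, whose weights are plainly nonnegative, for uniform approximation.

MRM set quasi-interpolation aside because its weights need not be positive and its error bounds are not in Kullback–Leibler divergence. Our observation is that a single estimate of *relative* error removes both objections. On the classes of MRM, $\ln f$ and its derivatives are bounded by one fixed polynomial, and only an interval of length $O(|\ln\sigma|^{1/2})$ matters. Throughout that interval $f$ varies by a factor $1+o(1)$ at scale $\sigma$, so the weights are positive as they stand. No continuous mixture, positivity repair or moment matching is needed.

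Section 2 states the results. Sections 3, 4 and 5 prove the approximation theorem, the lower bound and the adaptive rate.

## 2. Main results

Fix $0<\underline\beta<\bar\beta$. Throughout, $\beta\in[\underline\beta,\bar\beta]$, and $r$ is the largest integer strictly smaller than $\beta$.

### 2.1. The density classes $\mathcal H(\beta,\mathcal P)$

Let $\mathcal P=\{\gamma,l^+,L,\varepsilon,C,\alpha,\xi,M\}$ consist of a polynomial $L$ and positive constants. A positive density $f$, with $\ell=\ln f$, belongs to the class $\mathcal H(\beta,\mathcal P)$ of MRM when it satisfies four conditions.

1. **Smoothness.** $|\ell^{(r)}(x)-\ell^{(r)}(y)|\le r!\,L(x)|x-y|^{\beta-r}$ whenever $|x-y|\le\gamma$, and $|\ell^{(j)}(0)|\le l^+$ for $0\le j\le r$.
2. **Moments.** $\int|\ell^{(j)}|^{(2\beta+\varepsilon)/j}f\le C$ for $1\le j\le r$, and $\int|L|^{2+\varepsilon/\beta}f\le C$.
3. **Tail.** $f\le M\psi$.
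4. **Monotonicity.** $f$ is nondecreasing on $(-\infty,-\alpha)$, nonincreasing on $(\alpha,\infty)$, and at least $\xi$ on $[-\alpha,\alpha]$.

Let $\mathcal H_0(\beta,\mathcal P)$ be the larger class of positive densities satisfying only Conditions 1 and 3.

The symbol $\lesssim$ hides a constant depending only on $\underline\beta$, $\bar\beta$, $\mathcal P$ and the tuning constants $G,a,\tau,\bar\lambda,K$ introduced below. The same convention applies to "small enough" and "large enough". In particular, all bounds are uniform in $\beta$ and $f$.

### 2.2. Approximation result

**Theorem 2.** *Let $G\ge4\sqrt{\bar\beta+1}$. For $\sigma$ small enough and every $f\in\mathcal H_0(\beta,\mathcal P)$, there is a mixture $\wp_\sigma$ of at most $3G^2\sigma^{-1}|\ln\sigma|$ translates of $\psi_\sigma$, with means bounded in absolute value by $G|\ln\sigma|^{1/2}$, such that*
$$
\mathrm{KL}(f,\wp_\sigma)\lesssim\sigma^{2\beta}.
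$$

**Remark 1.** MRM use $O(\sigma^{-1}|\ln\sigma|^{3/2})$ components. The smaller count here agrees with what sharp moment matching gives for continuous mixtures (Ma et al., 2024).

### 2.3. Lower bound

We keep the test densities of MRM. Let $\omega$ be a density that equals $2\xi$ on $[-3\alpha/4,3\alpha/4]$ and belongs to $\mathcal H(\beta,\tilde{\mathcal P})$. Here $\tilde{\mathcal P}$ is a parameter set with these values of $\alpha$ and $\xi$, and it does not depend on $\beta$.

Such a pair exists when $4\alpha\xi<1$. Take $\omega$ smooth, even and nonincreasing on $[0,\infty)$, with the required plateau, with $\omega(\alpha)=\xi$, and proportional to $\psi$ outside a compact set. Each derivative of $\ln\omega$ is then $O(1+|x|)$, so Conditions 1–4 hold with $\tilde L(x)=c(1+x^2)$ and large constants.

Fix a smooth $\varphi$ supported in $(1/4,3/4)$ with $\int\varphi=0$ and $\int\varphi^2=1$. Put $A=\max_{0\le i\le r+1}\|\varphi^{(i)}\|_\infty>1$. For $D\ge1$ and $\theta\in\{0,1\}^D$, define
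$$
\varphi_j(x)=\frac{\xi D^{-\beta}}A\,\varphi\Big(\frac D\alpha\Big(x+\frac\alpha2\Big)-j+1\Big),\qquad f_\theta=\omega+\sum_{j=1}^D(2\theta_j-1)\varphi_j .
$$
The supports $I_j$ of the $\varphi_j$ are disjoint subsets of $[-\alpha/2,\alpha/2]$.

**Proposition 1.** *There is a parameter set $\mathcal P(\underline\beta,\bar\beta)$ such that $f_\theta\in\mathcal H(\beta,\mathcal P(\underline\beta,\bar\beta))$ for all $\beta$, $D$ and $\theta$.*

**Theorem 3.** *For any such parameter set and every estimator $\tilde s$,*
$$
\sup_{s\in\mathcal H(\beta,\mathcal P(\underline\beta,\bar\beta))}\mathbb E\,d_H^2(s,\tilde s)\ \ge\ \frac{\alpha\xi}{48\cdot9^{\beta}A^2}\;n^{-\frac{2\beta}{2\beta+1}}.
$$

### 2.4. Adaptive density estimation

Fix $G\ge4\sqrt{\bar\beta+1}$, $a\ge1$ and $\tau\ge1$. If $\tau=1$, assume also that $a\ge3G^2$. Specify the models by
$$
\sqrt{\underline\lambda(m)}=\frac{a(\ln m)^\tau}{m},\qquad \bar\mu(m)=G\,\Big|\ln\sqrt{\underline\lambda(m)}\Big|^{1/2},
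$$
and by a constant $\bar\lambda\ge\sup_{m\ge2}\underline\lambda(m)$.

**Theorem 4.** *Let $\mathcal P$ be any parameter set, and suppose that $\operatorname{pen}_0\le\operatorname{pen}\le K\operatorname{pen}_0$ for a constant $K$. Then, for all $n\ge3$, $\beta\in[\underline\beta,\bar\beta]$ and $s\in\mathcal H_0(\beta,\mathcal P)$,*
$$
\mathbb E\,d_H^2(s,\hat s_{\hat m})\lesssim\Big(\frac{(\ln n)^{\tau+1}}{n}\Big)^{\frac{2\beta}{2\beta+1}}.
$$
*In particular, the estimator of MRM, for which $\tau=3/2$, satisfies*
$$
\mathbb E\,d_H^2(s,\hat s_{\hat m})\lesssim(\ln n)^{\frac{5\beta}{2\beta+1}}\,n^{-\frac{2\beta}{2\beta+1}}.
$$

**Remark 2.** The second bound, restricted to $\mathcal H(\beta,\mathcal P(\underline\beta,\bar\beta))$, is the main theorem of MRM. By Theorem 3 it is optimal up to the logarithm. Choosing $\tau=1$ lowers the exponent $5\beta$ to $4\beta$.

## 3. Proof of the approximation result

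Put $k=\lceil\bar\beta\rceil^2$. For a polynomial $Q$, let $\|Q\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative.

### 3.1. Local expansion and summation on a grid

The first lemma is a relative Taylor expansion of the kind used by Kruijer et al. (2010) and Shen et al. (2013). Its proof starts by quantifying a bound from Appendix A.3 of MRM.

**Lemma 1.** *There is a function $\rho(x)=c(1+|x|)^N\ge1$, depending only on $\underline\beta,\bar\beta,\mathcal P$, with the following property. If $f\in\mathcal H_0(\beta,\mathcal P)$ and $\sigma\rho(x)^2\le1$, then some polynomial $Q$ of degree at most $k$ satisfies $Q(0)=1$, $\|Q-1\|\le2\sigma\rho(x)$, and*
$$
\Big|\frac{f(x+\sigma z)}{f(x)}-Q(z)\Big|\lesssim(\sigma\rho(x))^\beta e^{2|z|}\qquad\text{for all }z\in\mathbb R .
$$

*Proof.* Going from $0$ to $x$ in steps of length at most $\gamma$, Condition 1 gives
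$$
|\ell^{(r)}(x)|\le l^++r!\,\gamma^{\beta-r}\,(1+|x|/\gamma)\max_{|y|\le|x|}L(y).
$$
Integrating repeatedly from $0$ bounds $\ell^{(r-1)},\dots,\ell$ by a fixed polynomial in $|x|$ as well. We may therefore choose $c$ and $N$ so that, on all of $\mathbb R$,
$$
\rho\ge1\vee\gamma^{-1},\qquad L\le\rho^{\underline\beta},\qquad\sum_{j=0}^r|\ell^{(j)}|\le\rho .
$$
Fix $x$, write $\rho=\rho(x)$, and set
$$
T(z)=\sum_{j=1}^r\frac{\ell^{(j)}(x)}{j!}(\sigma z)^j,\qquad Q=1+\sum_{i=1}^r\frac{T^i}{i!}.
$$
Then $Q(0)=1$ and $\deg Q\le r^2\le k$. Since $\|T\|\le\sigma\rho\le1$, we have $\|Q-1\|\le e^{\sigma\rho}-1\le2\sigma\rho$. Put $v=\sigma\rho|z|$.

If $v\le1$, then $|\sigma z|\le1\wedge\gamma$ and $|T(z)|\le v$. By Taylor's formula and Condition 1, $\ell(x+\sigma z)-\ell(x)=T(z)+E$ with $|E|\le L(x)|\sigma z|^\beta\le v^\beta$. As $r+1\ge\beta$,
$$
|e^{T(z)+E}-Q(z)|\le e^2|E|+e\,|T(z)|^{r+1}\lesssim v^\beta .
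$$

If $v>1$, then $|z|>1/(\sigma\rho)\ge\rho\ge1$. Hence $f(x+\sigma z)/f(x)\le Me^{\rho}\le Me^{|z|}$ and $|Q(z)|\le3|z|^k\lesssim e^{|z|}$.

In both cases the error is $\lesssim v^\beta e^{|z|}\lesssim(\sigma\rho)^\beta e^{2|z|}$. ∎

Now let $R\ge1$, and let $\Lambda$ be any translate of $R^{-1}\mathbb Z$. A unit interval contains at most $2R$ points of $\Lambda$, so
$$
\frac1R\sum_{z\in\Lambda}e^{-z^2/2}\lesssim1. \tag{1}
$$

**Lemma 2.** *There are real numbers $b_0,\dots,b_k$, depending only on $k$ and summing to $1$, with the following property. If $\deg Q\le k$ and $\Lambda\cap[-R,R]\subset Z\subset\Lambda$, then*
$$
\Big|\frac1R\sum_{z\in Z}\psi(z)\sum_{j=0}^kb_jQ(z+j)-Q(0)\Big|\lesssim\|Q\|\,e^{-R^2/4}.
$$

*Proof.* Convolution with $\psi$ preserves the leading term of a polynomial. Thus $Q\mapsto((Q*\psi)(j))_{0\le j\le k}$ is an isomorphism from the polynomials of degree at most $k$ onto $\mathbb R^{k+1}$. So there are $b_j$ such that
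$$
Q(0)=\sum_jb_j\,(Q*\psi)(j)
$$
for all these polynomials. Taking $Q=1$ gives $\sum_jb_j=1$.

Let $g(z)=\psi(z)\sum_jb_jQ(z+j)$ and $\hat g(t)=\int g(z)e^{-itz}dz$, so that $\hat g(0)=Q(0)$. The functions $g(z)e^{z^2}$ and $\hat g(t)e^{t^2/4}$ are polynomials of degree at most $k$ and norm $\lesssim\|Q\|$. Therefore
$$
|g(z)|\lesssim\|Q\|e^{-3z^2/4},\qquad|\hat g(t)|\lesssim\|Q\|e^{-t^2/8}.
$$
The Poisson summation formula gives
$$
\Big|\frac1R\sum_{z\in\Lambda}g(z)-\hat g(0)\Big|\le\sum_{p\in\mathbb Z\setminus\{0\}}|\hat g(2\pi pR)|\lesssim\|Q\|e^{-R^2}.
$$
The points of $\Lambda\setminus Z$ satisfy $|z|>R$, so by (1) they contribute $\lesssim\|Q\|e^{-R^2/4}$. ∎

### 3.2. Proof of Theorem 2

Put $R=G|\ln\sigma|^{1/2}$ and $Y=\frac\sigma R\mathbb Z\cap[-R,R]$. Define
$$
w(y)=\sum_{j=0}^kb_jf(y+j\sigma),\qquad q(x)=\frac\sigma R\sum_{y\in Y}w(y)\,\psi_\sigma(x-y),\qquad\wp_\sigma=\frac q{\int q}.
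$$
Since $\rho$ grows polynomially, $\sigma\rho(R)^2\to0$ as $\sigma\to0$. We may thus assume that $\sigma\le1/2$, that $R\ge2$, and that Lemma 1 applies at every point of $[-R,R]$.

The number of components is $|Y|\le2R^2/\sigma+1\le3G^2\sigma^{-1}|\ln\sigma|$. The assumption on $G$ gives
$$
e^{-R^2/8}\le\sigma^{2\beta+2}. \tag{2}
$$
The set $Z_x=(Y-x)/\sigma$ lies in the grid $\Lambda=R^{-1}\mathbb Z-x/\sigma$, and
$$
q(x)=\frac1R\sum_{z\in Z_x}\psi(z)\,w(x+\sigma z)=\frac1R\sum_{z\in Z_x}\psi(z)\sum_{j=0}^kb_jf\big(x+\sigma(z+j)\big). \tag{3}
$$

**Positivity of the weights.** For $|y|\le R$ and $0\le j\le k$, Lemma 1 gives
$$
\Big|\frac{f(y+j\sigma)}{f(y)}-1\Big|\lesssim\sigma\rho(R)+(\sigma\rho(R))^{\underline\beta},
$$
which tends to $0$ with $\sigma$. Since $\sum_jb_j=1$, for $\sigma$ small enough we have
$$
\tfrac12f\le w\le2f\quad\text{on }[-R,R]. \tag{4}
$$
Hence $\wp_\sigma$ is a Gaussian mixture density. Using $\ln\int q\le\int q-1$,
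$$
\mathrm{KL}(f,\wp_\sigma)\le\int\Phi,\qquad\text{where }\Phi=f\ln\frac fq+q-f .
$$

**Control on $|x|\le R/2$.** Here $Z_x$ contains $\Lambda\cap[-R,R]$, because $\sigma\le1/2$. Divide (3) by $f(x)$ and replace each ratio $f(x+\sigma(z+j))/f(x)$ by $Q(z+j)$, with $Q$ from Lemma 1. By (1), the total error is $\lesssim(\sigma\rho(x))^\beta$. Apply Lemma 2 to the resulting sum, noting that $Q(0)=1$ and $\|Q\|\le3$. With (2), this shows that $\zeta=q/f-1$ satisfies
$$
|\zeta(x)|\lesssim(\sigma\rho(x))^\beta+e^{-R^2/4}\lesssim(\sigma\rho(x))^\beta .
$$
In particular $|\zeta|\le1/2$ for $\sigma$ small enough, and then
$$
\Phi=f\,\{\zeta-\ln(1+\zeta)\}\le f\zeta^2\lesssim\sigma^{2\beta}\rho^{2\bar\beta}\psi .
$$
Since $\rho^{2\bar\beta}\psi$ is integrable, this region contributes $\lesssim\sigma^{2\beta}$.

**Control on $|x|>R/2$.** Keeping only the component at $y=0$, (4) gives
$$
q(x)\ge\frac{e^{-l^+}}{2R}\,\psi(x/\sigma),\qquad\text{so}\qquad\ln\frac{f(x)}{q(x)}\le\ln\big(2Me^{l^+}R\big)+\frac{x^2}{\sigma^2}\lesssim\frac{x^2}{\sigma^2}.
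$$
For an upper bound on $q$, note that $(x+\sigma z)^2\ge x^2-|xz|\ge(x^2-z^2)/2$. By (3), (4), Condition 3 and (1),
$$
q(x)\le\frac{2M}R\sum_{z\in Z_x}\psi(z)\psi(x+\sigma z)\lesssim e^{-x^2/2}.
$$
Therefore $\Phi(x)\lesssim\sigma^{-2}x^2\psi(x)+e^{-x^2/2}\lesssim\sigma^{-2}e^{-x^2/2}$. By (2), this region contributes $\lesssim\sigma^{-2}e^{-R^2/8}\le\sigma^{2\beta}$. ∎

## 4. Proof of the lower bound

### 4.1. Proof of Proposition 1

In this proof the implied constants depend on $\tilde{\mathcal P}$, but not on $D$ or $\theta$. Write $f_\theta=\omega(1+g)$ with $g=(2\xi)^{-1}\sum_j(2\theta_j-1)\varphi_j$. Then $|g|\le1/2$ and $\int\omega g=0$, so $f_\theta$ is a positive density. Moreover $\|g^{(i)}\|_\infty\lesssim D^{i-\beta}$ for $0\le i\le r+1$.

The function $F=\ln(1+g)$ obeys the same derivative bounds. Indeed $|F|\le2|g|$, and for $i\ge1$ the derivative $F^{(i)}$ is a fixed linear combination of terms $g^{(i_1)}\cdots g^{(i_p)}/(1+g)^p$ with $p\ge1$ and $i_1+\dots+i_p=i$. Consequently $\|F^{(i)}\|_\infty\lesssim1$ for $i\le r$, and
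$$
|F^{(r)}(x)-F^{(r)}(y)|\lesssim D^{r-\beta}\min(1,D|x-y|)\le|x-y|^{\beta-r}.
$$

Now $\ln f_\theta=\ln\omega+F$ and $f_\theta\le\frac32\omega$. Conditions 1–3 therefore pass from $\omega$ to $f_\theta$ after adding a constant to $\tilde L$ and enlarging $l^+$, $C$ and $M$, uniformly in $\beta$, $D$ and $\theta$. Condition 4 holds because $f_\theta\ge\xi$ on $[-\alpha/2,\alpha/2]$ and $f_\theta=\omega$ elsewhere. ∎

### 4.2. Proof of Theorem 3

We use the argument of Assouad (1983). Let $D$ be the smallest even integer with $D^{2\beta+1}\ge n$, so that $D\le3n^{1/(2\beta+1)}$. If $\theta$ and $\theta'$ differ only in coordinate $j$, then
$$
\Delta:=d_H^2(f_\theta,f_{\theta'})=\int\frac{2\varphi_j^2}{\big(\sqrt{2\xi+\varphi_j}+\sqrt{2\xi-\varphi_j}\big)^2},
$$
which depends on neither $j$ nor $\theta$. The denominator lies in $[4\xi,8\xi]$, and $\int\varphi_j^2=\alpha\xi^2A^{-2}D^{-2\beta-1}$. Since $3\alpha\xi\le\int\omega=1$,
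$$
\frac{\alpha\xi}{4A^2}D^{-2\beta-1}\le\Delta\le\frac{\alpha\xi}{2A^2}D^{-2\beta-1}\le\frac1{6n}.
$$
By the Cauchy–Schwarz inequality, the joint densities $p_\theta,p_{\theta'}$ of the sample satisfy
$$
\int\min(p_\theta,p_{\theta'})\ge\frac12\Big(\int\sqrt{p_\theta p_{\theta'}}\Big)^2=\frac12(1-\Delta)^{2n}\ge\frac13 .
$$

Let $e_j(\theta)=\frac12\int_{I_j}(\sqrt{\tilde s}-\sqrt{f_\theta})^2$. For every sample, $e_j(\theta)+e_j(\theta')\ge\Delta/2$. Hence $\mathbb E_\theta e_j(\theta)+\mathbb E_{\theta'}e_j(\theta')\ge\Delta/6$. Averaging over $\theta$ and summing over $j$ gives
$$
\max_\theta\mathbb E_\theta\,d_H^2(f_\theta,\tilde s)\ge\frac{D\Delta}{12}\ge\frac{\alpha\xi}{48A^2}D^{-2\beta}.
$$
The upper bound on $D$ completes the proof. ∎

## 5. Proof of Theorem 4

**The general bound.** Let $\sigma_m=a(\ln m)^\tau/m$. For $m$ large enough, say $m\ge m_0$, Theorem 2 applies with $\sigma=\sigma_m\in[1/m,1)$, and the number of components is at most
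$$
3G^2a^{-1}m(\ln m)^{1-\tau}\le m.
$$
Since zero weights are allowed, the mixture belongs to $\mathcal S_m$. Also $\ln B_m\lesssim\ln m$, so $\operatorname{pen}(m)\lesssim m\ln n/n$. Theorem 1 therefore gives
$$
\mathbb E\,d_H^2(s,\hat s_{\hat m})\lesssim\Big(\frac{(\ln n)^\tau}m\Big)^{2\beta}+\frac{m\ln n}n\qquad(m_0\le m\le n). \tag{5}
$$

Take $h=((\ln n)^{\tau+1}/n)^{1/(2\beta+1)}$ and $m=\lceil(\ln n)^\tau/h\rceil$. We have
$$
\frac{n^{1/(2\bar\beta+1)}}{\ln n}\le\frac{(\ln n)^\tau}h\le n^{1/(2\underline\beta+1)}(\ln n)^\tau ,
$$
so $m_0\le m\le n$ for $n$ large enough, uniformly in $\beta$. Both terms in (5) are then $\lesssim h^{2\beta}$, as required. The finitely many remaining values of $n$ are covered by $d_H^2\le1$.

**The estimator of MRM.** Their models have $\tau=3/2$, $a>1$ and $G=\tilde G_{\bar\beta}$. Their formula for this constant shows that
$$
\tilde G_{\bar\beta}^2\ge4\{\ln(4M/\sqrt\pi)+6\bar\beta+4\}.
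$$
Condition 3 forces $M\ge1$, so $G^2\ge16(\bar\beta+1)$.

Their penalty is
$$
\kappa\,\frac{3m-1}n\Big\{1+2\mathcal A^2+\ln_+\frac n{(3m-1)\mathcal A^2}\Big\}, \tag{6}
$$
where $\kappa$ is a sufficiently large absolute constant and
$$
\mathcal A=\sqrt{\ln(6\pi e^2)}+\sqrt\pi+\sqrt{\ln_+\big(\bar\mu\sqrt{8/(c_1\underline\lambda)}\big)}+\sqrt{\ln(144\bar\lambda/\underline\lambda)} .
$$
Here $c_1$ is a numerical constant, and we have written $\ln_+=\max(\ln,0)$ in the third term so that it is always defined.

Up to absolute factors, $\mathcal A^2$ equals $1+\ln B_m$. Since $\mathcal A\ge1$ and $\ln(3\mathcal A^2)\le1+\mathcal A^2$, the braces in (6) lie between $\mathcal A^2+\ln(n/m)$ and $3\mathcal A^2+\ln(n/m)$. Thus (6) lies between two absolute multiples of $\kappa\operatorname{pen}_0(m)$, and it satisfies our hypothesis once $\kappa$ exceeds an absolute constant. ∎

**Remark 3.** MRM leave $\kappa$ unspecified, requiring only that their oracle inequality hold. That inequality differs from Theorem 1 by a constant factor and an added term $1/n$, neither of which affects (5). The rate therefore holds for every $\kappa$ admissible in their sense.

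## 6. Conclusion

The adaptive rate of MRM follows from one explicit mixture, analysed with a relative Taylor expansion and Poisson summation. Uniformity in $f$ and $\beta$ takes no separate argument, because the envelope $\rho$ and the coefficients $b_j$ are the same over the whole range of smoothness. The proof does rely on $L$ being a polynomial, as it is in MRM. It does not settle whether a logarithmic factor is necessary for this estimator.

## Appendix A. Proof of the oracle inequality

We combine the affinity bound for penalized likelihood over a countable family (Barron and Cover, 1991; see Kolaczyk and Nowak, 2004, Theorem 7) with upper brackets, as in Wong and Shen (1995). Bracketing a Gaussian by a slightly wider one is also standard (Genovese and Wasserman, 2000; Maugis and Michel, 2011).

### A.1. Rounding the parameters

**Lemma 3.** *Let $\eta=m/n\le1$. There is a set $U_m$ of at most $(12eB_m\eta^{-3})^m$ positive functions, each of integral at most $1+14\eta$, such that every $t\in\mathcal S_m$ satisfies $t\le u$ for some $u\in U_m$.*

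*Proof.* Round the parameters $(p,\mu,\sigma)$ of each component of $t$ as follows.

- Put $\tilde p=(\lfloor np\rfloor+1)/n$.
- Round $\mu$ towards zero to a multiple $\tilde\mu$ of $\eta\sqrt{\underline\lambda}$.
- Round $\sigma^2+\eta\underline\lambda$ up to a multiple $\tilde\sigma^2$ of $\eta\underline\lambda$.

Then $\tilde\sigma/\sigma\le\sqrt{1+2\eta}\le e^\eta$. By the Cauchy–Schwarz inequality,
$$
\frac{(x-\tilde\mu)^2}{\tilde\sigma^2}\le\frac{(x-\mu)^2}{\sigma^2}+\frac{(\mu-\tilde\mu)^2}{\tilde\sigma^2-\sigma^2}\le\frac{(x-\mu)^2}{\sigma^2}+\eta .
$$
Hence $t\le u:=e^{2\eta}\sum_i\tilde p_i\psi_{\tilde\sigma_i}(\cdot-\tilde\mu_i)$. Also $\int u\le e^{2\eta}(1+\eta)\le1+14\eta$, by convexity on $[0,1]$.

There are at most $\binom{n+m}m\le(2e/\eta)^m$ vectors $(\tilde p_i)$. Each $\tilde\mu_i$ takes at most $3(1\vee\bar\mu/\sqrt{\underline\lambda})/\eta$ values, and each $\tilde\sigma_i$ at most $2\bar\lambda/(\eta\underline\lambda)$ values. Multiplying these counts gives the claim. ∎

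### A.2. Proof of Theorem 1

Put $J(u)=\int\sqrt{su}$ and
$$
W=\sum_{m\in\mathcal M_n}\frac1{2^m|U_m|}\sum_{u\in U_m}\ \prod_{i=1}^n\frac{\sqrt{u(X_i)/s(X_i)}}{J(u)} .
$$
Each product has mean $1$, so $\mathbb EW\le1$.

Write $\hat s=\hat s_{\hat m}$, and choose $u\in U_{\hat m}$ with $\hat s\le u$. Since $(\sqrt u-\sqrt{\hat s})^2\le u-\hat s$,
$$
\begin{aligned}
d_H^2(s,\hat s)&\le\|\sqrt s-\sqrt u\|_2^2+\|\sqrt u-\sqrt{\hat s}\|_2^2\\
&\le2\big(1-J(u)\big)+2\Big(\int u-1\Big)\le-2\ln J(u)+\frac{28\hat m}n .
\end{aligned}
$$
Keeping only the term $(\hat m,u)$ in $W$ and using $u\ge\hat s$ gives
$$
-2\ln J(u)\le\frac2n\ln W+\frac2n\ln\big(2^{\hat m}|U_{\hat m}|\big)+\gamma_n(\hat s)-\gamma_n(s).
$$
Because $\ln(24e)+14<19$, Lemma 3 shows that $\frac2n\ln(2^m|U_m|)+28m/n\le\operatorname{pen}_0(m)$ for every $m$. Therefore, for any $m\in\mathcal M_n$ and $t\in\mathcal S_m$,
$$
\begin{aligned}
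d_H^2(s,\hat s)&\le\frac2n(W-1)+\gamma_n(\hat s)+\operatorname{pen}(\hat m)-\gamma_n(s)\\
&\le\frac2n(W-1)+\gamma_n(t)+\operatorname{pen}(m)-\gamma_n(s),
\end{aligned}
$$
where the second line uses the definitions of $\hat m$ and $\hat s_m$. Taking expectations gives $\mathbb E\,d_H^2(s,\hat s)\le\mathrm{KL}(s,t)+\operatorname{pen}(m)$. ∎
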